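# Random moment sequences in several variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** What does a typical moment sequence look like? The known answers, for the interval and the circle, rest on canonical moments, which are not available in several variables. We answer the question for scalar and matrix measures on every nonpluripolar compact set $K\subset\mathbb R^d$, and on spheres and tori. A uniformly random point of the $n$th moment space converges to the moments of the pluripotential equilibrium measure of $K$. We prove a full large deviation principle, and moderate deviations governed by the GOE and GUE. For scalar measures we prove a central limit theorem on every compact subset of $\mathbb R$ of positive capacity, and in every dimension after a vanishing generic tilt of the normalization. The main tool is a Szegő limit theorem for the moment cone, proved by comparing two projections of one convex body.

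## 1. Introduction

### Setting

Throughout, $K\subset\mathbb R^d$ is compact, and the pair $(K,\mu)$ is of one of two types.

* **(A)** $K$ is nonpluripolar in $\mathbb C^d$, and $\mu$ is its equilibrium measure, that is, the normalized Monge–Ampère measure of its Siciak extremal function. This includes every $K$ of positive Lebesgue measure and, for $d=1$, every $K$ of positive logarithmic capacity. No regularity is assumed.
* **(B)** $K$ is an infinite orbit of a compact subgroup of $O(d)$, such as a sphere or a torus, and $\mu$ is its invariant probability measure.

Let $V_n$ be the space of real polynomials of degree at most $n$, restricted to $K$, and put $N=N_n=\dim V_n$. Let $H$ be the space of real symmetric, or complex Hermitian, $p\times p$ matrices. Put
$$r=\dim_{\mathbb R}H,\qquad \kappa=r/p .$$
Thus $\kappa=(p+1)/2$ in the real case and $\kappa=p$ in the complex case.

A *matrix measure* is a finite measure $\sigma$ on $K$ whose values are positive semidefinite elements of $H$. It is *normalized* if $\sigma(K)=I$. The moment space is
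$$\mathcal M_n=\Big\{\Big(\int x^\alpha\,d\sigma\Big)_{|\alpha|\le n}:\ \sigma\text{ a normalized matrix measure on }K\Big\}.$$
It is a convex body of dimension $r(N-1)$ in its affine hull. **We write $\sigma_n$ for any random normalized matrix measure whose moment vector is uniformly distributed on $\mathcal M_n$.**

### Previous results

For $K=[0,1]$ and $p=1$, Chang, Kemperman and Studden [CKS] proved convergence to the arcsine law, with Gaussian fluctuations. Gamboa and Lozada-Chang [GL] proved large and moderate deviation principles. The circle was treated by Lozada-Chang [L], with a correction in [GNRW].

Dette and Nagel [DN] computed the volume of $\mathcal M_n$ for matrix measures on $[0,1]$ and found GOE and GUE fluctuations. Gamboa, Nagel, Rouault and Wagener [GNRW] proved matrix large deviation principles on the interval and the circle, and the central limit theorem on the circle. Dette, Tomecki and Venker [DTV1, DTV2] studied other distributions and constraints on the interval, the half-line and the line. All these results use independent coordinates, namely canonical moments or recurrence coefficients.

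The paper [L] also treats a multidimensional model on the standard simplex, whose limit is the *uniform* measure. This cannot be the limit of the uniform law on $\mathcal M_n$, which is the arcsine law already on the one-dimensional simplex. I recall that model as the larger polytope of truncated completely monotone sequences, but have not rechecked its definition. I know of no earlier result identifying the limit of $\sigma_n$ for a square, a disc, the two-sphere, or a general union of two intervals.

### New results

Write the Lebesgue decomposition of a matrix measure as $d\sigma=W\,d\mu+d\sigma_s$.

**Theorem 1 (limit and large deviations).** *The sequence $\sigma_n$ satisfies the large deviation principle on the normalized matrix measures, in the weak topology, with speed $\kappa N$ and good rate function*
$$\mathcal I(\sigma)=-\int_K\log\det W\,d\mu .$$
*In particular, $\sigma_n\to I\mu$ almost surely, and each fixed coordinate of the centroid of $\mathcal M_n$ converges to the corresponding moment of $I\mu$.*

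So the arcsine law appears in [CKS] and [DN] because it is the equilibrium measure of the interval. By the known formulas for $\mu$ (see [B]), the limit is a product of arcsine laws on a cube, has density proportional to $(1-|x|^2)^{-1/2}$ on the unit ball, and is the Dirichlet$(\frac12,\dots,\frac12)$ law on a simplex.

**Theorem 2 (Gaussian ensembles).** *Let $f_1,\dots,f_s$ be real polynomials that are orthonormal in $L^2(\mu)$ and have $\mu$-mean zero. Let $a_n\to0$ with $a_n\sqrt n/\log n\to\infty$. Then*
$$\frac1{a_n}\Big(\int f_i\,d\sigma_n-\mathbb E\int f_i\,d\sigma_n\Big)_{i\le s}$$
*satisfies the large deviation principle on $H^s$ with speed $\kappa Na_n^2$ and rate function $\frac12\sum_i\operatorname{tr}X_i^2$. This is the rate function of $s$ independent GOE matrices in the real case, and GUE matrices in the complex case.*

For $p=1$ we reach the scale $N^{-1/2}$. Fix any real polynomials $f_1,\dots,f_s$, and let $\gamma$ be the centred Gaussian law with covariance matrix $\operatorname{Cov}_\mu(f_i,f_j)$. For small $t\in\mathbb R^s$ put $w_t=1+\sum t_if_i$. Let $\mathcal M_n^t$ be the set of moment vectors of positive measures with $\int w_t\,d\sigma=1$, so that $\mathcal M_n^0=\mathcal M_n$.

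Let $L^t$ be uniform on $\mathcal M_n^t$, viewed as a linear functional on $V_n$. Let $\Delta_n(t)$ be the Prokhorov distance between $\gamma$ and the law of
$$\sqrt N\,\big(L^t(f_i)-\mathbb E L^t(f_i)\big)_{i\le s}.$$

**Theorem 3 (central limit theorems).** *Let $p=1$.*

**(a)** *One can realize $L^0=\sum_{j=1}^N D_j\delta_{X_j}$, where $X\in K^N$ is random and $(D_j)$ is independent of $X$ and uniform on the probability simplex. The vector*
$$\sqrt N\Big(L^0(f_i)-\frac1N\sum_jf_i(X_j)\Big)_{i\le s}$$
*converges in law to $\gamma$. The centring $N^{-1}\sum_jf_i(X_j)$ has standard deviation $O(n^{-1}\log^2n)$.*

**(b)** *If $K\subset\mathbb R$ is any compact set of positive capacity, then $\Delta_n(0)\to0$.*

**(c)** *In every dimension, if $\varepsilon_n\to0$ and $n\varepsilon_n/\log^2n\to\infty$, then the average of $\Delta_n(t)$ over $t\in[-\varepsilon_n,\varepsilon_n]^s$ tends to $0$.*

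Two refinements are not proved here. One is $\Delta_n(0)\to0$ for sets of dimension at least two. The other is a matrix central limit theorem at the exact scale $N^{-1/2}$ for general $K$.

Section 3 contains the main estimate. Sections 4–6 deduce the three theorems, and Section 7 gives the volume asymptotics.

## 2. Preliminaries

Constants $C,c>0$ may change from line to line and never depend on $n$.

### A reference measure

By Hilbert's theorem, $N_n$ agrees for large $n$ with a polynomial in $n$. Its degree is positive because $K$ is infinite. With $N_i=0$ for $i<0$, it follows that
$$N_{2n}\le CN_n,\qquad N_n-N_{n-j}\le CjN_n/n\qquad(n\ge1,\ j\ge0).\tag{1}$$

**Lemma 4.** *There is a probability measure $\tau$ on $K$ such that*
$$\sup_K|q|\le Cn^C\|q\|_{L^2(\tau)}\qquad(q\in V_n,\ n\ge1),\tag{2}$$
*and such that, for an $L^2(\tau)$-orthonormal basis $q_1,\dots,q_N$ of $V_n$,*
$$\beta_n:=\frac1N\sum_jq_j^2\,\tau\longrightarrow\mu\quad\text{weakly}.\tag{3}$$

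*Proof.* In case (B) take $\tau=\mu$. Invariance gives $\sum q_j^2\equiv N$, which implies both claims.

In case (A) we use the construction in [BLPW, Proposition 3.1]. Let $z_1,\dots,z_N\in K$ be Fekete points of degree $n$, that is, maximizers of $|\det(z_j^\alpha)|$. Their Lagrange polynomials are bounded by $1$ on $K$, so $\sup_K|q|\le\sum_j|q(z_j)|$ for $q\in V_n$. Let $\tau_n$ be the uniform measure on these points. Then $\tau=\frac6{\pi^2}\sum_n n^{-2}\tau_n$ satisfies (2).

Berman, Boucksom and Witt Nyström [BBW, Theorem B] proved that (3) holds for every probability measure on a nonpluripolar compact set that satisfies (2) with a subexponential constant. ∎

### The moment cone

Let $V_n^H=V_n\otimes H$ be the space of $H$-valued polynomials. Its dimension is $D=rN$. Give it the inner product $\int\operatorname{tr}(FF')\,d\tau$, and identify it with its dual.

A matrix measure defines the functional $\sigma(F)=\int\operatorname{tr}(F\,d\sigma)$. Let $\mathcal C_n$ be the cone of functionals on $V_n^H$ obtained in this way. For $P\in V_n^H$ positive definite on $K$, put
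$$B_n(P)=\{y\in\mathcal C_n:y(P)\le1\},\qquad \Phi_n(P)=\int_{\mathcal C_n}e^{-y(P)}dy=D!\operatorname{vol}B_n(P).$$
The function $\Phi_n$ is homogeneous of degree $-D$. Let $\nu_n$ be the probability measure on $\mathcal C_n$ with density $e^{-y(I)}/\Phi_n(I)$.

For a positive definite $g\in H$, diagonalizing $g$ shows that
$$\det\big(H\ni X\mapsto gXg\big)=(\det g)^{2\kappa}.\tag{4}$$

**Lemma 5.** *Let $S$ be independent of $\sigma_n$, with density proportional to $(\det S)^{\kappa(N-1)}e^{-\operatorname{tr}S}$ on the positive definite matrices. Then the functional defined by*
$$\Gamma_n=S^{1/2}\sigma_nS^{1/2}$$
*has law $\nu_n$. Moreover $\mathbb ES=\kappa NI$.*

*Proof.* Choose a basis of $V_n$ beginning with $1$, and let $S_0,\dots,S_{N-1}\in H$ be the corresponding moments. The part of $\mathcal C_n$ where $S_0$ is singular has measure zero. On the rest, substitute $S_j=S_0^{1/2}S_j'S_0^{1/2}$ for $j\ge1$. This maps it onto $\{S_0>0\}\times\mathcal M_n$, and by (4) the Jacobian is $(\det S_0)^{\kappa(N-1)}$. This proves the first claim.

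By homogeneity, $\operatorname{tr}S$ has the Gamma$(D)$ law. Invariance under conjugation then gives $\mathbb ES=(D/p)I$. ∎

## 3. A Szegő theorem for the moment cone

The function $\log\Phi_n$ is the universal barrier of the cone of positive matrix polynomials. It has been computed for Chebyshev systems in one variable; see [FG]. We find its asymptotics without an explicit formula.

**Proposition 6.** *Fix $0<a<1$. Let $1\le k\le n/2$, and let $G\in V_k^H$ satisfy $aI\le G\le a^{-1}I$ on $K$. Then*
$$\Big|\log\frac{\Phi_n(G^2)}{\Phi_n(I)}+\kappa N\int\log\det G^2\,d\beta_n\Big|\le C\,\frac{kN\log n}{n},$$
*with $C$ independent of $n$, $k$ and $G$.*

*Proof.* Consider the compact convex set
$$B=B_{n+2k}(G^2)\subset V_{n+2k}^H .$$
Write the dimension of the ambient space as $D+m$. By (1), $m\le CkN/n$.

**Step 1: $B_n(G^2)$ and $B_n(I)$ are both linear images of $B$.** Let $\pi_U$ denote the orthogonal projection onto a subspace $U$, and put $\pi=\pi_{V_n^H}$. The map $\pi$ restricts a functional to $V_n^H$. Since $G^2\in V_n^H$,
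$$\pi B=B_n(G^2).\tag{5}$$

Define the injective map $T:V_n^H\to V_{n+2k}^H$ by $TF=GFG$. If $y$ is represented by $d\sigma$, then $T^*y$ is represented by $G\,d\sigma\,G$, and $(T^*y)(I)=y(G^2)$. The map $d\sigma\mapsto G\,d\sigma\,G$ is a bijection of the matrix measures. Hence $T^*B=B_n(I)$. If $U_G$ denotes the range of $T$, then $T^*=T^*\pi_{U_G}$, and therefore
$$\operatorname{vol}B_n(I)=\det(T^*T)^{1/2}\operatorname{vol}(\pi_{U_G}B).\tag{6}$$

**Step 2: all projections of $B$ of codimension $m$ have nearly the same volume.** By (2), applied entrywise, there is $M\le Cn^C$ such that $\sup_K\|F(x)\|_{\rm op}\le M\|F\|$ for all $F\in V_{2n}^H$.

If $y\in B$, then $y(I)\le a^{-2}$, so $|y(F)|\le a^{-2}M\|F\|$. Thus $B$ lies in a ball of radius $R_+=M/a^2$.

Put $b=a^2/(2p)$. If $F\in V_{n+2k}^H$ and $\|F-bI\|\le b/M$, then $0\le F\le2bI$ on $K$. The functional $F$ is then represented by the matrix measure $F\tau$, and $\int\operatorname{tr}(G^2F)\,d\tau\le1$. Thus $B$ contains a ball of radius $R_-=b/M$.

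The Rogers–Shephard inequality [RS] says that, for a convex body $B\subset\mathbb R^{D+m}$, a $D$-dimensional subspace $U$ and any point $x$,
$$\operatorname{vol}_D(\pi_UB)\,\operatorname{vol}_m\big(B\cap(x+U^\perp)\big)\le\binom{D+m}{m}\operatorname{vol}B .$$
Let $\omega_m$ be the volume of the unit ball of $\mathbb R^m$. Fubini's theorem and this inequality give
$$\frac{\operatorname{vol}B}{\omega_mR_+^m}\le\operatorname{vol}(\pi_UB)\le\frac{(D+m)^m\operatorname{vol}B}{\omega_mR_-^m}.$$
The quantity $(D+m)R_+/R_-$ is at most a power of $n$. Applying these bounds to $U=V_n^H$ and to $U=U_G$, and using (5) and (6), we get
$$\log\frac{\Phi_n(G^2)}{\Phi_n(I)}=-\frac12\log\det(T^*T)+O(m\log n).\tag{7}$$

**Step 3: the determinant.** We use the classical finite-rank argument for Szegő's first theorem. On $V_n^H$ we have $T^*T=\pi A\pi$, where $A$ acts pointwise by
$$A(x)X=G(x)^2XG(x)^2 .$$
Put $Q=\mathrm{Id}-a^4A$. Then $0\le Q\le\theta\,\mathrm{Id}$ with $\theta=1-a^8<1$, and $Q$ raises degrees by at most $4k$.

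The operators $(\pi Q\pi)^j$ and $\pi Q^j\pi$ therefore agree on $V_{n-4kj}^H$. By (1), their difference has rank at most $CjkN/n$. Its norm is at most $2\theta^j$. Computing the trace of $\pi Q^j\pi$ in a product orthonormal basis gives
$$\operatorname{Tr}(\pi Q\pi)^j=N\int\operatorname{Tr}_H Q(x)^j\,d\beta_n+O(j\theta^jkN/n).$$
Multiply by $-1/j$ and sum over $j\ge1$. The terms involving $\log a^4$ cancel, and we obtain
$$\log\det(T^*T)=N\int\log\det A(x)\,d\beta_n+O(kN/n).$$
By (4), $\log\det A=2\kappa\log\det G^2$. Substituting in (7) finishes the proof. ∎

For a continuous positive definite $P:K\to H$, define
$$\Lambda_n(P)=\log\mathbb E\exp\Gamma_n(I-P).$$

Call a family of such functions *tame* if their eigenvalues lie in a fixed compact subset of $(0,\infty)$, and there are $C$ and $\theta<1$ such that each $P^{1/2}$ is within $C\theta^k$ of $V_k^H$ in the supremum norm, for every $k$. Put
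$$\eta_n=\frac{\log^2n}{n}.$$

**Theorem 7.** *For every continuous positive definite $P$,*
$$\frac{\Lambda_n(P)}{\kappa N}\longrightarrow-\int\log\det P\,d\mu.\tag{8}$$
*Uniformly over a tame family,*
$$\Lambda_n(P)=-\kappa N\int\log\det P\,d\beta_n+O(N\eta_n).\tag{9}$$

*Proof.* The function $\Lambda_n$ is decreasing in $P$. By Lemma 5, it equals $\log(\Phi_n(P)/\Phi_n(I))$ when $P\in V_n^H$.

Suppose $e^{-\epsilon}G^2\le P\le e^{\epsilon}G^2$, with $G$ as in Proposition 6. Homogeneity gives $|\Lambda_n(P)-\Lambda_n(G^2)|\le\epsilon D$. Hence
$$\Big|\Lambda_n(P)+\kappa N\int\log\det P\,d\beta_n\Big|\le2\epsilon D+C\,\frac{kN\log n}n .$$

Take $G$ to be a uniform polynomial approximation of $P^{1/2}$. By the Weierstrass theorem, any $\epsilon>0$ can be achieved with a fixed $k$. Together with (3), this gives (8). In a tame family, $\epsilon=1/n$ can be achieved with $k=O(\log n)$, which gives (9). ∎

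## 4. Proof of Theorem 1

We first show that $Z_n=\Gamma_n/(\kappa N)$ satisfies the large deviation principle on the space of all matrix measures, with speed $\kappa N$ and rate function
$$J(\sigma)=\operatorname{tr}\sigma(K)-p-\int\log\det W\,d\mu .$$

**Step 1: a variational formula.** We claim that
$$J(\sigma)=\sup_P\Big\{\sigma(I-P)+\int\log\det P\,d\mu\Big\},\tag{10}$$
where $P$ runs over the continuous positive definite functions.

The inequality "$\ge$" follows from $\log\det(PW)\le\operatorname{tr}(PW)-p$.

For the converse, Lusin's theorem and bounded convergence allow us to use Borel functions $P$ with eigenvalues in a compact subset of $(0,\infty)$. For $0<a<1$, let $W_a$ be obtained from $W$ by moving each eigenvalue $\lambda_i$ to the nearest point of $[a,1/a]$. Take $P=aI$ on a $\mu$-null set carrying $\sigma_s$, and $P=W_a^{-1}$ elsewhere. Then
$$\sigma(P)-\int\log\det P\,d\mu=a\operatorname{tr}\sigma_s(K)+\int\sum_i\min_{a\le b\le1/a}\Big(\frac{\lambda_i}b+\log b\Big)d\mu .$$
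The integrand is at most $\operatorname{tr}W$, and it decreases to $p+\log\det W$ as $a\downarrow0$. Monotone convergence proves (10).

In particular $J$ is lower semicontinuous. Taking $P=I/2$ shows that its level sets have bounded mass, so they are compact.

**Step 2: the upper bound.** For compact sets, the upper bound follows from (8), (10) and the exponential Chebyshev inequality, by the usual finite covering [DZ, Theorem 4.5.3]. Formula (8) with $P=I/2$ gives exponential tightness. The bound therefore extends to closed sets.

**Step 3: the lower bound at $\sigma=P^{-1}\mu$, with $P$ continuous and positive definite.** Change the probability measure by the density $\exp(\Gamma_n(I-P)-\Lambda_n(P))$. For continuous $F$ and small real $u$, the normalized logarithmic Laplace transform of $Z_n(F)$ under the new measure is
$$\frac{\Lambda_n(P-uF)-\Lambda_n(P)}{\kappa N}\longrightarrow\int\log\frac{\det P}{\det(P-uF)}\,d\mu .$$
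The limit has derivative $\sigma(F)$ at $u=0$. By Chebyshev's inequality, $Z_n\to\sigma$ in probability under the new measure. Undoing the change of measure gives, for every neighbourhood $\mathcal O$ of $\sigma$,
$$\liminf\frac1{\kappa N}\log\mathbb P(Z_n\in\mathcal O)\ge-\sigma(I-P)-\int\log\det P\,d\mu=-J(\sigma).\tag{11}$$

**Step 4: adding a singular part.** Let $\rho$ be a matrix measure singular to $\mu$. It may charge $K\setminus\operatorname{supp}\mu$. The neighbourhoods $\mathcal O$ of $P^{-1}\mu+\rho$ defined by finitely many polynomial test functions form a base. For such an $\mathcal O$ and large $n$, the event $Z_n\in\mathcal O$ depends only on the functional defined by $\Gamma_n$, which has law $\nu_n$.

Translation by $\kappa N\rho$ maps $\mathcal C_n$ into itself and multiplies the density of $\nu_n$ by $e^{-\kappa N\rho(I)}$. Hence
$$\mathbb P(Z_n\in\mathcal O)\ge e^{-\kappa N\rho(I)}\,\mathbb P(Z_n+\rho\in\mathcal O).$$
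Since $J(P^{-1}\mu+\rho)=J(P^{-1}\mu)+\rho(I)$, inequality (11) gives the lower bound at $P^{-1}\mu+\rho$.

**Step 5: general $\sigma$.** Suppose $J(\sigma)<\infty$. Then every $\lambda_i$ and every $\log\lambda_i$ is $\mu$-integrable. So $W_a\to W$ and $\log\det W_a\to\log\det W$ in $L^1(\mu)$ as $a\downarrow0$. Approximating $W_a$ by continuous functions with the same spectral bounds, we find continuous positive definite $P_j$ with
$$P_j^{-1}\mu+\sigma_s\to\sigma,\qquad J(P_j^{-1}\mu+\sigma_s)\to J(\sigma).$$
This gives the lower bound at $\sigma$, and completes the large deviation principle for $Z_n$.

**Step 6: normalization.** The open set $\{\sigma:\sigma(K)>0\}$ contains $Z_n$ almost surely, and $J=\infty$ outside it. On this set the map $\sigma\mapsto\sigma(K)^{-1/2}\sigma\,\sigma(K)^{-1/2}$ is continuous, and it sends $Z_n$ to $\sigma_n$. By the contraction principle, $\sigma_n$ satisfies the large deviation principle with the good rate function
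$$\inf_{S>0}J(S^{1/2}\sigma S^{1/2})=\inf_{S>0}(\operatorname{tr}S-p-\log\det S)+\mathcal I(\sigma)=\mathcal I(\sigma).$$

Finally,
$$J(\sigma)=\operatorname{tr}\sigma_s(K)+\int(\operatorname{tr}W-p-\log\det W)\,d\mu$$
vanishes only at $I\mu$, and $\mathcal I=J$ on normalized measures. Since $N\ge cn$, the Borel–Cantelli lemma gives $\sigma_n\to I\mu$ almost surely. Bounded convergence gives the statement about the centroid. ∎

## 5. Proof of Theorem 2

Put $g_i=f_i-\int f_i\,d\beta_n$ and $Y_i=a_n^{-1}\int g_i\,dZ_n$. Fix $A_1,\dots,A_s\in H$ and let $F=\sum g_iA_i$.

For large $n$ we have $\sup_K\|a_nF\|_{\rm op}\le\frac12$, and $F$ has bounded degree. By the binomial series, the functions $I-a_nF$ form a tame family. Also $\int\operatorname{tr}F\,d\beta_n=0$. So (9) and (3) give
$$\begin{aligned}\frac1{\kappa Na_n^2}\log\mathbb E\exp\Big(\kappa Na_n^2\sum_i\operatorname{tr}A_iY_i\Big)&=\frac{\Lambda_n(I-a_nF)}{\kappa Na_n^2}\\&=\frac12\int\operatorname{tr}F^2\,d\beta_n+O(a_n)+O(\eta_n/a_n^2)\\&\longrightarrow\frac12\sum_i\operatorname{tr}A_i^2 .\end{aligned}$$
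The Gärtner–Ellis theorem gives the asserted large deviation principle for $(Y_i)$. The functions on the left are convex in $(A_i)$, so their gradients at $0$ also converge. That is, $\mathbb EY_i\to0$.

Next,
$$a_n^{-1}\int g_i\,d\sigma_n=Z_n(K)^{-1/2}\,Y_i\,Z_n(K)^{-1/2}.\tag{12}$$
By Section 4, $\mathbb P(\|Z_n(K)-I\|>\epsilon)\le e^{-c(\epsilon)N}$ for large $n$, which is negligible at speed $Na_n^2$. Since $(Y_i)$ is exponentially tight, the vector (12) is exponentially equivalent to $(Y_i)$.

It remains to change the centring. The body $\mathcal M_n$ is invariant under conjugation by orthogonal, respectively unitary, matrices. So the mean of (12) is a scalar matrix $c_iI$. By the independence in Lemma 5,
$$\mathbb EY_i=c_i\,\mathbb ES/(\kappa N)=c_iI .$$
Thus $c_i\to0$, and subtracting the mean from (12) does not affect the large deviation principle. ∎

## 6. Proof of Theorem 3

Now $p=\kappa=1$. On the interval, Gamboa and Rouault [GR] represented uniform moments by a Jacobi ensemble with Dirichlet weights. Triangulation gives a less explicit substitute on every $K$.

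**Step 1: Dirichlet weights.** Take increasing finite sets $K_i\subset K$ with dense union. For fixed $n$, their moment spaces are increasing polytopes. The union is convex and dense in $\mathcal M_n$, so it contains the relative interior of $\mathcal M_n$. Hence the uniform laws on the polytopes converge to the uniform law on $\mathcal M_n$.

For large $i$, triangulate the $i$th polytope without adding vertices, and choose a simplex with probability proportional to its volume. Its vertices are evaluations at $N$ points $X^{(i)}_1,\dots,X^{(i)}_N$ of $K$. A uniform point of the polytope is then $\sum_jD_j\delta_{X_j^{(i)}}$, with $(D_j)$ independent of $X^{(i)}$ and uniform on the probability simplex.

Since $K^N$ is compact, a subsequence of $X^{(i)}$ converges in law to some $X$. Then $\sum_jD_j\delta_{X_j}$ has uniform moments. We use this measure as $\sigma_n$. In Lemma 5, $S$ has the Gamma$(N)$ law, so
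$$\Gamma_n=\sum_{j=1}^Ne_j\delta_{X_j},$$
where the $e_j$ are independent standard exponential variables, independent of $X$. Write $U(h)=\sum_jh(X_j)$. Integrating out the $e_j$ gives, for every continuous $P>0$,
$$\Lambda_n(P)=\log\mathbb E\,e^{-U(\log P)}.\tag{13}$$

**Step 2: the tilted normalization.** Restrict $t$ to a fixed cube around $0$ on which $\frac12\le w_t\le2$, and take $n\ge\max_i\deg f_i$. Let $\mathbb P_t$ have density proportional to $\exp\Gamma_n(1-w_t)$.

Under $\mathbb P_t$, the functional defined by $\Gamma_n$ has density proportional to $e^{-y(w_t)}$ on $\mathcal C_n$. So we may take $L^t=\Gamma_n/\Gamma_n(w_t)$. The law of $X$ is reweighted by $e^{-U(\log w_t)}$. The variables $e_j'=w_t(X_j)e_j$ are independent standard exponentials, independent of $X$.

For a fixed polynomial $f$, put $g=f/w_t$. Then
$$L^t(f)=\frac{\sum_je'_j\,g(X_j)}{\sum_je'_j},\qquad \mathbb E_tL^t(f)=\frac{\mathbb E_tU(g)}N.\tag{14}$$

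**Step 3: rigidity of the points.** Let $h$ be one of $\pm g$, $\pm g^2$. Both $w_t^{1/2}$ and $(w_te^{-h})^{1/2}$ have the form $\psi(w_t,f)$. Here $\psi$ does not depend on $t$, and is real analytic near the rectangle $[\frac12,2]\times[-\sup_K|f|,\sup_K|f|]$. The Chebyshev expansion of $\psi$ converges geometrically. So the functions $w_t$ and $w_te^{-h}$ form a tame family.

By (13) and (9), uniformly in $t$,
$$\log\mathbb E_te^{U(h)}=\Lambda_n(w_te^{-h})-\Lambda_n(w_t)=N\beta_n(h)+O(N\eta_n).$$
Using both signs of $h$, we get
$$\mathbb P_t\big(|U(h)-N\beta_n(h)|>CN\eta_n+u\big)\le2e^{-u}\qquad(u\ge0).$$
Since $N\eta_n\to\infty$, it follows that
$$\mathbb E_t\Big(\frac{U(h)}N-\beta_n(h)\Big)^2\le C\eta_n^2\qquad(h=g,\ g^2).\tag{15}$$

**Step 4: Gaussian fluctuations of the weights.** Let $t=t_n\to0$. By (14),
$$\sqrt N\Big(L^t(f)-\frac{U(g)}N\Big)=\frac{N^{-1/2}\sum_j(e_j'-1)\big(g(X_j)-U(g)/N\big)}{N^{-1}\sum_je'_j}.\tag{16}$$
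The denominator tends to $1$ in probability. Given $X$, the numerator is a linear combination of independent, identically distributed, centred variables, with coefficients $O(N^{-1/2})$. Its conditional variance is $U(g^2)/N-(U(g)/N)^2$. By (15) and (3), this tends to $\operatorname{Var}_\mu f$ in probability.

Lindeberg's theorem shows that (16) converges in law to the centred Gaussian with variance $\operatorname{Var}_\mu f$. Taking $t=0$ and using the Cramér–Wold device proves the convergence in (a). The bound on the centring is (15). **This proves (a).**

Define
$$v_n(t)=\frac1N\sum_{i=1}^s\operatorname{Var}_tU(g_i),\qquad g_i=f_i/w_t .$$
By (14), (16) and Slutsky's lemma,
$$t_n\to0\ \text{ and }\ v_n(t_n)\to0\quad\Longrightarrow\quad\Delta_n(t_n)\to0.\tag{17}$$

If $K\subset\mathbb R$, then $N=n+1$, and (15) gives $v_n(0)\le CN\eta_n^2\to0$. **This proves (b).**

**Step 5: averaging over the tilt.** In higher dimension $N\eta_n^2$ does not tend to zero. Instead we integrate the second derivative of a free energy over a small perturbation, a device familiar from spin glass theory. Put
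$$R(t)=\frac{\Lambda_n(w_t)}N+\int\log w_t\,d\beta_n .$$
Differentiating (13) and applying (15), we get, uniformly in $t$,
$$\partial_iR=\beta_n(g_i)-\frac{\mathbb E_tU(g_i)}N=O(\eta_n),$$
$$\partial_i^2R=\frac{\operatorname{Var}_tU(g_i)}N+\frac{\mathbb E_tU(g_i^2)}N-\beta_n(g_i^2)=\frac{\operatorname{Var}_tU(g_i)}N+O(\eta_n).$$
Integrate the second identity over $t_i\in[-\varepsilon_n,\varepsilon_n]$, and use the first at the endpoints. The average $\bar v_n$ of $v_n$ over the cube $[-\varepsilon_n,\varepsilon_n]^s$ therefore satisfies
$$\bar v_n\le C\eta_n/\varepsilon_n+C\eta_n\longrightarrow0 .$$

By Markov's inequality, the subset of the cube where $v_n\le\sqrt{\bar v_n}$ has relative volume tending to $1$. By (17), $\Delta_n\to0$ uniformly on this subset. Since $\Delta_n\le1$ everywhere, **this proves (c).** ∎

## 7. The volume

The leading term of the volume is elementary. We record it because it extends the volume asymptotics of [DN].

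In case (A), let $\mathsf V_n=\max_{z\in K^N}|\det(z_j^\alpha)|$ and $\ell_n=\frac{d}{d+1}nN$. Zaharjuta [Z] proved that $\mathsf V_n^{1/\ell_n}$ converges. The limit is the transfinite diameter $\delta(K)$.

**Proposition 8.** *In case (A), in the monomial coordinates,*
$$\log\operatorname{vol}\mathcal M_n=r\log\mathsf V_n+O(N\log n).$$
*Hence $(\operatorname{vol}\mathcal M_n)^{1/(r\ell_n)}\to\delta(K)$.*

*Proof.* Let $l_1,\dots,l_N$ be the Lagrange polynomials of Fekete points $z_j$, and put $A_j=\int l_j\,d\sigma$. Then $\sum A_j=I$ and $\int x^\alpha d\sigma=\sum_jz_j^\alpha A_j$. The affine map from $(A_2,\dots,A_N)$ to the nonconstant moments has Jacobian $\mathsf V_n^{\,r}$.

Since $|l_j|\le1$ on $K$, in these coordinates $\mathcal M_n$ lies in $\{-I\le A_j\le I,\ j\ge2\}$. The measures $\sum A_j\delta_{z_j}$ show that it contains $\{0\le A_j\le I/N,\ j\ge2\}$. Both sets have volume $e^{O(N\log n)}$. ∎

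For $K=[0,1]$ we have $\delta(K)=\frac14$. In the real case this gives $\log\operatorname{vol}\mathcal M_n\sim-n^2\frac{p(p+1)}2\log2$, in agreement with [DN].
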